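# The damped wave equation with a power nonlinearity in every dimension: large-data asymptotics and critical blow-up

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-time behaviour of $u_{tt}+u_t-\Delta u+|u|^{p-1}u=0$ on $\mathbb R^N$ for all $N\ge1$ and $p>1$, with localized data of arbitrary size and sign. For $p<1+2/N$, every solution approaches the self-similar solutions of the heat equation with absorption. The very singular solution, its negative and zero are the only limits if and only if $p\ge1+2/(N+1)$. For the opposite sign of the nonlinearity and $p=1+2/N$, we prove small-data blow-up in all dimensions and find the exact constant in the lifespan.

## 1. Introduction

Put $f(u)=|u|^{p-1}u$ and consider
$$u_{tt}+u_t-\Delta u+f(u)=0,\qquad (u,u_t)(0)=(u_0,u_1).\tag{1}$$
Let $G(t,x)$ be the heat kernel, and set
$$p_F=1+\frac2N,\qquad \alpha=\frac1{p-1},\qquad b=\alpha-\frac N2,\qquad \Lambda_N=2\pi N\Big(1+\frac2N\Big)^{N/2}.$$
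Solutions are expected to behave like those of $U_t-\Delta U+f(U)=0$ (see [N1, FG]). The expected profile is a Gaussian for $p>p_F$, a logarithmically damped Gaussian for $p=p_F$, and a nonlinear self-similar solution for $p<p_F$.

### Previous results

* **$p>p_F$.** For large data, the Gaussian profile was obtained for $N\le4$, with upper restrictions on $p$ when $N=3,4$ [Ka, INZ, N1]. Small data are covered in all dimensions [HKN1].
* **$p=p_F$.** Hayashi, Kaikina and Naumkin treated low dimensions, including large data [HKN3, HKN4]. Hayashi and Naumkin treated small data in all dimensions [HN].
* **$p<p_F$.** The upper bound $\|u(t)\|_2\le Ct^{N/4-\alpha}$ is due to [NZ, INZ]. Profiles were known for small data with $p$ close to $p_F$ [HKN2], and through local stability results for $N=1$ [Ha]; see also the account in [FG]. Wakasugi [W, §1] lists even the optimality of the upper bound as open.
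* **The source term $+f(u)$.** Small-data blow-up is known for $p\le p_F$ when $N\le3$ [LZ, N2], and for $p<p_F$ in all dimensions [IkO]. The case $p=p_F$, $N\ge4$, where the fundamental solution is not positive, is listed as open in [W, §1]. For the nonnegative source $|u|^p$, the critical lifespan is known up to constants: $\log T_\varepsilon\asymp\varepsilon^{-2/N}$ [IO, LaZ].

### Results

Fix
$$m>\tfrac N2+2\max(b,0).$$
For $p\le p_F$ this is the weight condition of [INZ]. Let $\mathcal H$ be the set of data with
$$\langle x\rangle^m\big(|u_0|+|\nabla u_0|+|u_1|+|u_0|^{(p+1)/2}\big)\in L^2.$$

If $(N-2)p\le N$, which includes all $p\le p_F$, then $\mathcal H$ is the weighted space $H^1\times L^2$. It is standard that (1) then defines a continuous flow on $\mathcal H$ for $t\in\mathbb R$. For larger $p$, a *solution* means any weak solution obtained as a subsequential limit of the problems with nonlinearities $f_n(u)=\min(|u|,n)^{p-1}u$, as in [St]. Whenever finite-energy solutions are unique, this is that solution.

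For $p<p_F$, let $\varrho=e^{|y|^2/4}$ and $H=H^1(\varrho\,dy)$. A *profile* is a solution $w\in H$ of
$$\Delta w+\tfrac12y\cdot\nabla w+\alpha w=f(w).$$
There is exactly one nonzero nonnegative profile $V$, and it is positive [EK]. The function $t^{-\alpha}V(x/\sqrt t)$ is the very singular solution of [BPT].

All limits in the next theorem are in $L^1\cap L^2$, as $t\to\infty$.

**Theorem 1.** Let $N\ge1$, $p>1$ and $(u_0,u_1)\in\mathcal H$.

**(a)** If $p>p_F$, then $t^{N/2}u(t,\sqrt t\,\cdot)\to M_\infty G(1)$, where
$$M_\infty=\int(u_0+u_1)-\int_0^\infty\!\!\int f(u).$$

**(b)** If $p=p_F$, then $(t\log t)^{N/2}u(t,\sqrt t\,\cdot)\to\chi\Lambda_N^{N/2}G(1)$ for some $\chi\in\{-1,0,1\}$.

**(c)** If $p<p_F$, then $t^\alpha u(t,\sqrt t\,\cdot)$ approaches a compact connected set $\Omega$ of profiles, its set of limit points. Moreover:

1. If $p\ge1+2/(N+1)$, then $\Omega=\{\chi V\}$ with $\chi\in\{-1,0,1\}$.
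2. For every $p<1+2/(N+1)$, there are data for which $\Omega$ consists of sign-changing profiles.
3. If $N=1$ or the data are radial, then $\Omega$ is a single profile.

**(d)** For $p\le p_F$, let $\mathcal O_\chi$ be the set of data with limit $\chi\Lambda_N^{N/2}G(1)$ in (b), or $\chi V$ in (c). Then $\mathcal O_{\pm1}$ are open and $\mathcal O_0\subset\partial\mathcal O_1\cap\partial\mathcal O_{-1}$. If $\int(u_0+u_1)>0$, then $\varepsilon(u_0,u_1)\in\mathcal O_1$ for all small $\varepsilon>0$.

In particular, the decay rate of [NZ, INZ] is optimal for every $p<p_F$. For $1+2/(N+1)\le p\le p_F$, the set $\mathcal O_1\cup\mathcal O_{-1}$ is open and dense. For general nonradial data with $N\ge2$ and $p<1+2/(N+1)$, we do not prove that $\Omega$ is a single point.

**Theorem 2.** Let $N\ge1$, $p=p_F$, $(u_0,u_1)\in\mathcal H$ and $M_0=\int(u_0+u_1)\ne0$. Let $T_\varepsilon$ be the lifespan in $H^1\times L^2$ of the solution of
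$$u_{tt}+u_t-\Delta u=|u|^{p-1}u,\qquad (u,u_t)(0)=\varepsilon(u_0,u_1).$$
Then $T_\varepsilon<\infty$ for small $\varepsilon>0$, and
$$\lim_{\varepsilon\to0}\varepsilon^{2/N}\log T_\varepsilon=\Lambda_N|M_0|^{-2/N}.$$

To our knowledge, Theorem 1(c), the generic classification in (d), and the limit in Theorem 2 are new even for $N=1$.

### Method

We start from the idea of Kawakami and Takeda [KT], which builds on [IKK]. They use weighted bounds to replace the damped wave flow by the heat flow, and subtract Gaussians so that the remainder has vanishing moments and decays faster. They require $N\le3$ and $p>p_F$.

We make two changes. First, we compare with the *nonlinear* heat flow, restarted at late times (Lemma 2). This needs no kernel formula and no smallness. Second, we treat the coefficient of the subtracted Gaussian as an unknown, and show that once it dominates the remainder it continues to do so (Lemma 4). This replaces positivity of the fundamental solution.

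## 2. Weighted energy and comparison with the heat flow

Write $\|\cdot\|_q$ for the $L^q$ norm. Define
$$[\phi]_t^2=t^{N/2}\!\int\Big(1+\frac{|x|^2}t\Big)^m\phi^2dx,\qquad [\![\phi]\!]_t^2=[\phi]_t^2+t[\nabla\phi]_t^2,$$
$$X(t)^2=[\![u]\!]_t^2+t[u_t]_t^2,\qquad Y(t)=t^bX(t).$$
The first two are the weighted $L^2$ and $H^1$ norms of $t^{N/2}\phi(\sqrt t\,\cdot)$. The weighted $H^1$ space embeds compactly in $L^1\cap L^2$. By Cauchy–Schwarz,
$$\|\phi\|_1\le C[\phi]_t,\qquad \int_{|x|>r\sqrt t}|\phi|\le Cr^{N/2-m}[\phi]_t.\tag{2}$$
For $p\le p_F$, scaling and the embedding $H^1\subset L^{2p}$ give
$$t[f(\phi)-f(\psi)]_t\le C\big(t^b[\![\phi]\!]_t+t^b[\![\psi]\!]_t\big)^{p-1}[\![\phi-\psi]\!]_t.\tag{3}$$

In this section $u$ solves
$$u_{tt}+u_t-\Delta u+g(u)=h.$$
Here $g$ is nondecreasing with $g(0)=0$, and either $g$ is globally Lipschitz or $g=f$ with $(N-2)p\le N$. Let $F(u)=\int_0^ug$, so that $0\le F(u)\le ug(u)$. Put
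$$Z^2=X^2+2t\big[\sqrt{F(u)}\big]_t^2,\qquad e=\tfrac12(u_t^2+|\nabla u|^2)+F(u).$$
If $g=0$, then $Z=X$. If $g=f$ and $p\le p_F$, then $Z^2\le(1+CY^{p-1})X^2$.

On bounded time intervals, the usual energy estimate with weight $\langle x\rangle^{2m}$ controls the weighted energy by its initial value, uniformly in $g$. The weighted identities below are justified by cutting off the weights and regularizing.

Fix $\gamma$ with $\max(b,0)<\gamma<\frac12(m-\frac N2)$. The next lemma is a variant of the weighted energy method of [INZ].

**Lemma 1.** There are $t_0\ge1$ and $C$, independent of $g$, such that for $t\ge T\ge t_0$,
$$Z(t)^2\le C\Big(\frac Tt\Big)^{2\gamma}Z(T)^2+C\int_T^t\Big(\frac st\Big)^{2\gamma}\big(\|u(s)\|_1^2+s^2[h]_s^2\big)\frac{ds}s,\tag{4}$$
$$Z(t)\le CZ(T)+C\sup_{T\le s\le t}s[h]_s\qquad\text{if }t\le2T.\tag{5}$$
If $g=f$, $h=0$ and $p\le p_F$, then also
$$t^bZ(t)\le C_p\big(1+T^bZ(T)\big).\tag{6}$$

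*Proof.* Let $\beta=2\gamma+N/2<m$ and $\Psi=t^\beta(1+|x|^2/t)^m$. Then
$$|\Psi_t|\le\frac mt\Psi,\qquad|\nabla\Psi|\le\frac m{\sqrt t}\Psi,\qquad \Psi_t+\Delta\Psi\le\frac\Psi t\Big(\beta-m+\frac C{1+|x|^2/t}\Big).$$
Multiplying the equation by $t\Psi u_t$ and using Young's inequality gives
$$\frac d{dt}\int t\Psi e\le C_1\int\Psi e-\frac12\int t\Psi u_t^2+\int t\Psi h^2.$$
Multiplying by $\Psi u$ gives
$$\frac d{dt}\int\Psi\big(uu_t+\tfrac12u^2\big)=\int\Psi\big(u_t^2-|\nabla u|^2-ug(u)+uh\big)+\int\Psi_tuu_t+\frac12\int(\Psi_t+\Delta\Psi)u^2.$$
Use
$$|\Psi_tuu_t|+|\Psi uh|\le\frac{m-\beta}{4t}\Psi u^2+C\Psi u_t^2+Ct\Psi h^2.$$
For a large fixed $r$, the right side of the identity is then at most
$$C\int\Psi u_t^2-\int\Psi e+Ct^{\beta-1}\int_{|x|\le r\sqrt t}u^2+C\int t\Psi h^2.$$
Set $\mathcal E=\int\Psi\{te+(C_1+1)(uu_t+\frac12u^2)\}$. For $t\ge t_0$ with $t_0$ large, $\mathcal E\asymp t^{2\gamma}Z^2$ and
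$$\mathcal E'+\int\Psi e\le Ct^{\beta-1}\int_{|x|\le r\sqrt t}u^2+Ct^{2\gamma+1}[h]_t^2.$$
Nash's inequality gives $\|u\|_2^2\le\epsilon t\|\nabla u\|_2^2+C_\epsilon t^{-N/2}\|u\|_1^2$. Absorbing the gradient term and integrating proves (4). Then (2) and Gronwall's inequality give (5).

For (6), use instead $Ct^{-1}u^2\le F(u)+C_pt^{-1-2\alpha}$. This yields $\mathcal E'\le C_pt^{2\gamma-2b-1}$, and $\gamma>b$. ∎

Let $U^T$ solve $U_t-\Delta U+g(U)=0$ for $t>T$, with $U(T)=u(T)$. We use the standard facts that this flow preserves order, contracts $L^1$ distances, and satisfies $|U(t)|\le e^{(t-T)\Delta}|U(T)|$.

**Lemma 2.** Let $h=0$ and $\delta=\frac12-\frac N{4m}>0$. For all $t\ge T\ge t_0$,
$$Z(t)\le CZ(T),\qquad\|u(t)-U^T(t)\|_1\le CT^{-\delta}Z(T).\tag{7}$$
The constant is independent of $g$ and of the solution.

*Proof.* Let $E=\int e(T)\le T^{-1-N/2}Z(T)^2$. The energy inequalities for the two equations give
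$$\|u_t(t)\|_2^2\le2E,\qquad\int_T^\infty\|u_t\|_2^2\le E,\qquad\int_T^\infty\|U^T_t\|_2^2\le E.$$
Let $d=u-U^T$. Pair the difference of the equations with $d$. Since $g$ is monotone,
$$\frac d{dt}\Big(\frac12\|d\|_2^2+(u_t,d)\Big)\le(u_t,u_t-U^T_t).$$
Hence $\|d(t)\|_2^2\le16E$.

For $t\le2T$, (5) and $|U^T|\le e^{(t-T)\Delta}|u(T)|$ give $[d]_t\le CZ(T)$. Splitting at $|x|=r\sqrt t$ and using (2),
$$\|d(t)\|_1\le C\big(r^{N/2}T^{-1/2}+r^{N/2-m}\big)Z(T).$$
The choice $r=T^{1/(2m)}$ proves the second estimate for $t\le2T$.

Now put $T_j=2^jT$ and $\ell_j=Z(T)+\sup_{[T,T_j]}\|u\|_1$. By (4), $Z\le C\ell_j$ on $[T,T_j]$. The heat flow does not increase the $L^1$ norm, so comparison with $U^{T_j}$ gives
$$\ell_{j+1}\le(1+CT_j^{-\delta})\ell_j.$$
The product of these factors converges, which proves $Z(t)\le CZ(T)$.

Finally, by $L^1$ contraction the errors made on successive intervals add. Thus $\|u(t)-U^T(t)\|_1\le C\sum_jT_j^{-\delta}Z(T_j)\le CT^{-\delta}Z(T)$. ∎

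**Proof of Theorem 1(a).** Apply Lemma 2 to $f$, or to $f_n$ and use lower semicontinuity. In either case $Z(t)\le C$ for $t\ge t_0$. By Hölder's inequality,
$$\int|u|^p\le\|u\|_1^{1/p}\Big(\int|u|^{p+1}\Big)^{(p-1)/p}\le C(1+t)^{-(1+N/2)(p-1)/p}.$$
This is integrable in $t$ because $p>p_F$. Duhamel's formula reads
$$\hat u(t)=K(t)(\hat u_0+\hat u_1)+K_t(t)\hat u_0-\int_0^tK(t-s)\widehat{f(u)}(s)\,ds,$$
$$K(t,\xi)=e^{-t/2}\frac{\sinh\big(t\sqrt{1/4-|\xi|^2}\big)}{\sqrt{1/4-|\xi|^2}}.$$
The multiplier $K$ is bounded. For fixed $s$ and $\xi$, we have $K(t-s,\xi/\sqrt t)\to e^{-|\xi|^2}$ and $K_t(t,\xi/\sqrt t)\to0$. Dominated convergence gives $\hat u(t,\xi/\sqrt t)\to M_\infty e^{-|\xi|^2}$.

Since $X$ is bounded, the rescaled solution is precompact in $L^1\cap L^2$. We have identified its only limit point. ∎

## 3. Splitting off the mass

From now on $p\le p_F$. For a solution of $z_{tt}+z_t-\Delta z=h$, let $X=X[z]$ and
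$$M(t)=\int(z+z_t)\,dx,\qquad R(t)^2=[\![z-M(t)G(t)]\!]_t^2+t[z_t]_t^2.$$
Then $M'=\int h$ and $X\asymp|M|+R$. This is the zeroth-order moment projection of [IKK, KT]; see also [GR].

**Lemma 3.** There is $\kappa>0$ such that for $t\ge T\ge t_0$,
$$t^{2\kappa}R(t)\le CT^{2\kappa}X(T)+C\sup_{T\le s\le t}s^{2\kappa+1}[h]_s.$$

*Proof.* Fix $0<\vartheta<\min(1,m-N/2)$ and $0<3\kappa<\min(\delta/2,\vartheta/4,\gamma)$.

First let $h=0$, so that $M$ is constant. Put $T'=\sqrt{Tt}$ and
$$\phi=z(T')-\Big(\int z(T')\Big)G(T').$$
Then $\int\phi=0$. By Lemma 2 with $g=0$,
$$[\phi]_{T'}\le CX(T),\qquad\Big|M-\int z(T')\Big|\le CT'^{-1/2}X(T).$$
Since $\|G(\tau,\cdot-y)-G(\tau)\|_1\le C(|y|/\sqrt\tau)^\vartheta$, the vanishing mean gives
$$\|e^{(t-T')\Delta}\phi\|_1\le C(T'/t)^{\vartheta/2}X(T).$$
(For $t\le2T'$ this is just $L^1$ contraction.) Applying (7) from time $T'$, we obtain
$$\|z(t)-MG(t)\|_1\le C(T/t)^{3\kappa}X(T).$$
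Now apply (4) to $z-MG$, whose forcing is $-MG_{tt}$. Since $t[G_{tt}]_t=C/t$ and $\sqrt t\,[G_t]_t=C/\sqrt t$, we get $R(t)\le C(T/t)^{3\kappa}X(T)$.

For general $h$, split the forcing over the intervals $I_j=[2^{j-1}T,2^jT]\cap[T,t]$, $j\ge1$. By (5) and the homogeneous estimate, the piece supported on a nonempty $I_j$ contributes at most
$$C(2^jT/t)^{3\kappa}\sup_{I_j}s[h]_s\le C(2^jT/t)^{\kappa}\,t^{-2\kappa}\sup_{[T,t]}s^{2\kappa+1}[h]_s$$
to $R(t)$. Summing the geometric series finishes the proof. ∎

**Lemma 4.** Suppose that $t[h]_t\le\eta X(t)$ on an interval $I$ with left endpoint $T\ge t_0$.

(i) For every $A$ there are $\eta_A>0$ and $C_A$ with the following property. If $\eta\le\eta_A$ and $0<X(T)\le AM(T)$, then on $I$ the function $t^\kappa M$ is nondecreasing and
$$X\le C_AM,\qquad t|M'|\le C_A\eta M,\qquad R\le C_A\big((T/t)^\kappa+\eta\big)M.$$

(ii) There are $A_0$ and $\eta_0>0$ with the following property. If $I=[T,\infty)$ and $\eta\le\eta_0$, then either $X=O(t^{-2\kappa})$, or $0<X\le A_0|M|$ at arbitrarily large times.

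*Proof.* Write $\phi^*(t)=\sup_{T\le s\le t}s^{2\kappa}|\phi(s)|$. For small $\eta$, Lemma 3 and $X\le C(|M|+R)$ give
$$R^*\le CT^{2\kappa}X(T)+C\eta X^*,\qquad X^*\le CM^*+CT^{2\kappa}X(T).\tag{8}$$

(i) Here $X^*\le C_AM^*$, and $t|M'|\le C\eta X$ by (2). As long as $M^*\le2t^{2\kappa}M$, we therefore have $t|M'|\le C_A\eta M\le\kappa M$. So $t^\kappa M$ is nondecreasing, and in fact $M^*=t^{2\kappa}M$. By continuity this holds throughout $I$. The bounds follow from (8) and $M(T)\le(t/T)^\kappa M(t)$.

(ii) If $M^*$ is bounded, then so is $X^*$. Otherwise there are arbitrarily large $t$ with $t^{2\kappa}|M(t)|=M^*(t)>T^{2\kappa}X(T)$. At these times (8) gives $0<X\le A_0|M|$. ∎

By (3), Lemma 4 applies to $h=\pm f(u)$ with $\eta=C\sup_IY^{p-1}$. It applies to the difference of two solutions with $\eta=C\sup_I(Y[u]+Y[\tilde u])^{p-1}$.

**Proof of Theorem 1(b).** Here $b=0$. We first recall why $\|U^T(t)\|_1\to0$ [GV]. By comparison it suffices to treat a solution $U\ge0$. Suppose its mass decreases to $\ell>0$. The bound by the linear heat flow shows that, for some $r$, mass at least $\ell/2$ stays in $|x|\le r\sqrt t$. Hölder's inequality gives $\int U^p\ge c/t$, contradicting $\iint U^p<\infty$.

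By (7), $\limsup_{t\to\infty}\|u(t)\|_1\le CT^{-\delta}Z(t_0)$ for every $T\ge t_0$. So $\|u(t)\|_1\to0$, and (4) gives $X\to0$.

Apply Lemma 4(ii) from a late time. If $X=O(t^{-2\kappa})$, then (b) holds with $\chi=0$. Otherwise Lemma 4(i) applies to $u$ or $-u$, from arbitrarily late times and with arbitrarily small $\eta$. After a change of sign, $M>0$ eventually and $R=o(M)$.

A direct computation gives $t\int G^p=N/(2\Lambda_N)$. So (2) and (3) yield
$$\Big|t\int f(u)-\frac N{2\Lambda_N}M^p\Big|\le CX^{p-1}R.\tag{9}$$
Since $M'=-\int f(u)$, we get $t\frac d{dt}M^{-2/N}\to1/\Lambda_N$. Hence $M\sim(\Lambda_N/\log t)^{N/2}$. Together with $R=o(M)$, this proves (b). ∎

## 4. The subcritical case

Let $b>0$ and $v(s,y)=e^{\alpha s}u(e^s,e^{s/2}y)$. In these variables the nonlinear heat flow is the semigroup $S(\sigma)$ of
$$w_\sigma=-\mathcal Lw+\alpha w-f(w),\qquad\mathcal L=-\Delta-\tfrac12y\cdot\nabla.$$
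It preserves order and has Lipschitz constant at most $e^{b\sigma}$ on $L^1$. It is the $L^2(\varrho)$ gradient flow of
$$J(w)=\int\Big(\frac12|\nabla w|^2-\frac\alpha2w^2+\frac{|w|^{p+1}}{p+1}\Big)\varrho\,dy.$$

We use the following facts from [EK].

* $H$ embeds compactly in $L^2(\varrho)$ and $L^{p+1}(\varrho)$. In particular $J\in C^2(H)$.
* $\mathcal L$ has eigenvalues $(N+j)/2$, $j\ge0$. The eigenspaces are spanned by the $j$-th derivatives of $e^{-|y|^2/4}$.
* The minimizers of $J$ are $\pm V$.

Since $V>0$, it is the ground state of $\mathcal L-\alpha+V^{p-1}$. Hence $J''(V)=\mathcal L-\alpha+pV^{p-1}$ is positive definite, and $V$ is an isolated profile in $H$.

Suppose $T\ge t_0$ and $T^bZ(T)\le B$. By (6), $v(s)$ is precompact in $L^1\cap L^2$. By (6) and (7),
$$\|v(s+\sigma)-S(\sigma)v(s)\|_1\le C_Be^{b\sigma-\delta s}\qquad(s\ge\log T,\ \sigma\ge0).\tag{10}$$

We cannot evaluate $J$ on $v$, which has only polynomial decay. We use it on nearby heat orbits in the set
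$$\mathcal K=\{\phi\in W^{2,\infty}:\ |\phi|+|\nabla\phi|+|\nabla^2\phi|\le C_*e^{-|y|^2/5}\},$$
where $C_*=C_*(N,p)$ is fixed in Lemma 5. This set is convex and compact in $H$. The $H$, $L^1$ and $L^\infty$ topologies agree on it. For $\phi,\psi\in\mathcal K$, integration by parts and Cauchy–Schwarz give
$$|J(\phi)-J(\psi)|\le C\int\langle y\rangle e^{|y|^2/20}|\phi-\psi|\le C\|\phi-\psi\|_1^{1/2}.\tag{11}$$

Fix $\theta\in(0,1)$ with $b\theta<\delta(1-\theta)$, and put $k_T=\max\big(\frac{\log T}{1-\theta},\frac{\log2}\theta\big)$.

**Lemma 5.** There is $c>0$ such that, for each real $k\ge k_T$, there is an orbit $w_k(\sigma)=S(\sigma)w_k(0)\in\mathcal K$, $0\le\sigma\le1$, with
$$\|v(k+\sigma)-w_k(\sigma)\|_1\le C_Be^{-2ck}.\tag{12}$$

*Proof.* First let $W$ solve $W_\tau-\Delta W+f(W)=0$ with arbitrary integrable data supported in the unit ball. Comparison with the ODE gives $|W|\le(\alpha/\tau)^\alpha$.

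For a unit vector $\omega$, the function $c_p(x\cdot\omega-1)^{-2\alpha}$, with $c_p^{p-1}=2\alpha(2\alpha+1)$, is a stationary solution in $x\cdot\omega>1$. It is infinite on the boundary, so $|W|\le c_p$ for $x\cdot\omega\ge2$. Comparison with the linear heat equation in that half-space gives
$$|W|\le c_p\,\mathrm{erfc}\Big(\frac{x\cdot\omega-2}{2\sqrt\tau}\Big)\le c_pe^{-(x\cdot\omega-2)^2/(4\tau)}.$$
Interior parabolic estimates, with $|W|^{p-1}$ viewed as a potential, now yield
$$|W|+|\nabla W|+|\nabla^2W|\le C(N,p)e^{-|x|^2/(5\tau)},\qquad\tfrac12\le\tau\le3.\tag{13}$$

Put $\lambda=e^k$ and $T'=\lambda^{1-\theta}$, so that $T\le T'\le\lambda/2$. Start the nonlinear heat flow at time $T'$ from $u(T')\mathbf 1_{|x|\le\sqrt\lambda}$. Let $w_k(\sigma)$ be this solution at time $\lambda e^\sigma$, in the variables of $v$. By scaling,
$$w_k(\sigma,y)=e^{\alpha\sigma}W(e^\sigma-\lambda^{-\theta},e^{\sigma/2}y)$$
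with $W$ as above. So (13) gives $w_k(\sigma)\in\mathcal K$ for a suitable $C_*$.

By (7), (2), (6) and $L^1$ contraction, the left side of (12) is at most
$$C\lambda^b\big(T'^{-\delta}+(T'/\lambda)^\gamma\big)Z(T')\le C_B\big(\lambda^{b\theta-\delta(1-\theta)}+\lambda^{-\theta(\gamma-b)}\big).$$
Both exponents are negative. ∎

**Proof of Theorem 1(c).** Let
$$D_k=\int_0^1\|\partial_\sigma w_k\|_{L^2(\varrho)}^2d\sigma=J(w_k(0))-J(w_k(1)).$$
By (11) and (12),
$$|J(w_{k+1}(0))-J(w_k(1))|\le C_Be^{-ck}.\tag{14}$$
Since $J$ is bounded on $\mathcal K$, it follows that $\sum_jD_{k+j}<\infty$ and that $J(w_{k+j}(0))$ tends to a limit $J_\infty$. Also,
$$J(w_{k+j}(\sigma))\le J(w_k(0))+C_Be^{-ck}\qquad(j=0,1,\dots;\ 0\le\sigma\le1),\tag{15}$$
$$\|v(k+\sigma)-v(k)\|_1\le C\sqrt{D_k}+C_Be^{-2ck}.\tag{16}$$
By (12) and (16), every limit point of $v$ lies in $\mathcal K$ and is fixed by $S$. So it is a profile, and it has $J=J_\infty$. The limit set $\Omega$ of a continuous precompact curve is compact and connected.

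*Part 1.* Here $\alpha\le(N+1)/2$. A nonzero profile $w$ is an eigenfunction of $\mathcal L+|w|^{p-1}$ with eigenvalue $\alpha$. By min–max, the second eigenvalue of this operator exceeds $(N+1)/2$. The inequality is strict because no eigenfunction of $\mathcal L$ vanishes on an open set. So $w$ is a ground state, has one sign, and equals $\pm V$. Since $\Omega$ is connected, Part 1 follows.

*Part 2.* Here $\alpha>(N+1)/2$, so $J$ is negative on small nonzero multiples of $y_1e^{-|y|^2/4}$. Minimizing the coercive functional $J$ over functions odd in $y_1$ gives a profile $w$ with $J(w)<0$.

Let $u$ be the solution with $u(T)=T^{-\alpha}w(\cdot/\sqrt T)$ and $u_t(T)=0$, continued backward to time $0$. Then $B=T^bZ(T)$ does not depend on $T$. By (10), as $T\to\infty$,
$$\|v(k_T)-w\|_1\le C_BT^{b\theta/(1-\theta)-\delta}\to0.$$
So (12), (11) and (15) give $J_\infty\le J(w)+o(1)<0$ for large $T$. The elements of $\Omega$ are then nonzero and odd in $y_1$.

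*Part 3.* We adapt the convergence arguments of [Si, HR]. In the radial case we work in the radial subspace of $H$, which contains the $w_k$.

At a profile $w$, the operator $J''(w)$ is symmetric and Fredholm, and its kernel has dimension at most one. Indeed, a radial kernel element is determined by its value at $0$. For $N=1$, the weighted Wronskian $\varrho(\phi\psi'-\phi'\psi)$ of two kernel elements is constant and integrable, hence zero.

Suppose $\Omega$ is not a point, and take $w\in\Omega$. Then $w$ is not isolated, so the kernel is a line. Let $\Pi$ be the $L^2(\varrho)$-orthogonal projection onto it. The map $\Phi=J'+\Pi:H\to H^*$ is a $C^1$ diffeomorphism near $w$. All nearby profiles lie on the curve $\Phi^{-1}(\operatorname{ran}\Pi)$. As $\Omega$ is a nontrivial continuum, it contains an open arc of this curve. Fix $w_*$ on that arc.

For $\phi$ near $w_*$, the point $\psi=\Phi^{-1}(\Pi\phi)$ lies on the arc, and $\|\phi-\psi\|_H\le C\|J'(\phi)\|_{H^*}$. Since $J'(\psi)=0$ and $J(\psi)=J_\infty$,
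$$|J(\phi)-J_\infty|\le C\|J'(\phi)\|_{H^*}^2.$$

For integers $k$, let $\Sigma_k=\sum_{j\ge k}D_j$. There is $r>0$ such that, if $k$ is large and $\|v(k)-w_*\|_1\le r$, this inequality applies to every $w_k(\sigma)$. With (14), it gives
$$\Sigma_{k+1}\le\int_0^1\big(J(w_k(\sigma))-J_\infty\big)d\sigma+Ce^{-ck}\le CD_k+Ce^{-ck}.$$
Since $D_k=\Sigma_k-\Sigma_{k+1}$, we get $\Sigma_{k+1}\le q\Sigma_k+Ce^{-ck}$ with $q<1$.

Choose a large $k_0$ with $\|v(k_0)-w_*\|_1<r/2$. By (16), the total displacement of $v(k)$ up to its first exit from the $r$-ball is at most $C(\sqrt{\Sigma_{k_0}}+e^{-ck_0/2})$. This tends to zero as $k_0\to\infty$. So there is no exit and $\Omega$ has diameter zero, a contradiction. ∎

We record a stability property of $V$.

**Lemma 6.** Let $u_n$ have data bounded in $\mathcal H$. If $v_n(s_n)\to V$ in $L^1$ for some $s_n\to\infty$, then the data of $u_n$ lie in $\mathcal O_1$ for large $n$.

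*Proof.* We can take $T=t_0$ and the same $B$ for all $n$. By (15) with $k=s_n$, all the orbits $w_{s_n+j}$ associated with $u_n$ have $J\le J(V)+o(1)$. The set $\mathcal K$ is compact, and $\pm V$ are the only minimizers. So $v_n(s)$ is within $o(1)$ of $\{\pm V\}$, uniformly for $s\ge s_n$. By continuity it stays near $V$. Since $V$ is an isolated profile, $\Omega=\{V\}$ for large $n$. ∎

## 5. Selection of the limit

**Lemma 7.** Let $p\le p_F$, and let $u_n$ have data bounded in $\mathcal H$. Suppose that, for some fixed $A$ and some $T_n\ge t_0$,
$$0<X_n(T_n)\le AM_n(T_n),\qquad Y_n(T_n)\to0.$$
Then the data of $u_n$ lie in $\mathcal O_1$ for large $n$.

*Proof.* If $p=p_F$, then (7) keeps $X_n$ uniformly small after $T_n$. By Lemma 4(i), $t^\kappa M_n$ is positive and nondecreasing. The proof of (b) then gives $\chi=1$.

Let $b>0$. It suffices to prove the claim along a subsequence of any given subsequence. Put $\mu_n=t^bM_n$. Fix $b'\in(b/p,b)$, and then a small $a>0$. Lemma 4(i) and a continuity argument show that, as long as $\mu_n\le a$,
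$$Y_n\le C_A\mu_n,\qquad b'\le t\mu_n'/\mu_n\le2b.$$
So $\mu_n$ increases to $a$ at a time $t_n=e^{s_n}$, and $t_n/T_n\to\infty$.

For $t\le t_n$, apply Lemma 4(i) on $[T_n,t]$ with $\eta=C\mu_n(t)^{p-1}$. Since $M_nG>0$, the negative part of $v_n$ satisfies
$$\|v_n(\log t)_-\|_1\le Ct^bR_n(t)\le C\big((T_n/t)^\kappa+\mu_n(t)^{p-1}\big)\mu_n(t).$$
Take $t=t_ne^{-L}$ with $L$ fixed, so that $\mu_n(t)\le ae^{-b'L}$. Propagate to time $s_n$ using (10) and $\|(S(L)\phi)_-\|_1\le e^{bL}\|\phi_-\|_1$. This gives
$$\limsup_n\|v_n(s_n)_-\|_1\le Ce^{(b-pb')L}.$$
Let $L\to\infty$. By compactness, along a subsequence $v_n(s_n)\to\phi$ in $L^1$, with $\phi\ge0$ and $\int\phi=a$.

By (10), $v_n(s_n+\sigma)\to w(\sigma):=S(\sigma)\phi$. By (12), $w(\sigma)\in\mathcal K$ for all $\sigma\ge0$. The limit set of this gradient orbit is a connected set of nonnegative profiles, so it is $\{0\}$ or $\{V\}$. Now $w>0$ for $\sigma>0$, and
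$$\frac d{d\sigma}\int w=\int(b-w^{p-1})w.$$
So $w$ cannot tend uniformly to zero. Hence $w(\sigma)\to V$. Choose $\sigma_n\to\infty$ so slowly that $v_n(s_n+\sigma_n)\to V$, and apply Lemma 6. ∎

**Proof of Theorem 1(d).** By symmetry it suffices to consider $\mathcal O_1$.

*Small data.* For data $\varepsilon(u_0,u_1)$ we have $X(t_0)=O(\varepsilon)$ and $M(t_0)=\varepsilon\int(u_0+u_1)+O(\varepsilon^p)$. Apply Lemma 7 with $T_n=t_0$ and any $\varepsilon_n\to0$.

*Openness.* Let a sequence of data converge to a point of $\mathcal O_1$. By continuous dependence, we can choose times tending to infinity so slowly that Lemma 6 applies if $p<p_F$, and Lemma 7 applies if $p=p_F$.

*The set $\mathcal O_0$.* Let $u$ have data in $\mathcal O_0$. If $b=0$, then $X=O(t^{-2\kappa})$. If $b>0$, then (4) and $\gamma>b$ give $Y\to0$. In both cases
$$\Theta(t)=2\big(X[u]+|M[u]|\big)+e^{-t}$$
satisfies $t^b\Theta\to0$, and $t^\nu\Theta\to0$ for some $\nu>0$.

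Fix a large $T$. Let $u_n$ be the solution whose state at time $T$ is $(u(T)+G(T)/n,\ u_t(T))$. By continuity of the backward flow, its data at time $0$ converge to those of $u$. The difference $z=u_n-u$ has $M[z](T)=1/n$ and $X[z](T)=A/n$, with $A$ independent of $T$ and $n$.

Since $\sup_{t\ge T}t^b\Theta$ is small, Lemma 4(i) and a continuity argument apply as long as $M[z]\le\Theta$. They show that $X[z]\le C_AM[z]$ and that $t^\nu M[z]$ is nondecreasing. Hence $M[z]=\Theta$ at some first time $T_n<\infty$. By continuous dependence, $T_n\to\infty$.

At time $T_n$ we have $M[u_n]\ge\Theta/2$ and $X[u_n]\le C\Theta$. Lemma 7 puts the data of $u_n$ in $\mathcal O_1$ for large $n$. ∎

## 6. Proof of Theorem 2

We may assume $M_0>0$. The solution stays in $\mathcal H$ as long as it exists in $H^1\times L^2$, because $\|\langle x\rangle^mf(u)\|_2\le C\|u\|_{H^1}^{p-1}\|\langle x\rangle^mu\|_{H^1}$.

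**Step 1: growth of the mass.** As before, $X(t_0)=O(\varepsilon)$ and $M(t_0)=\varepsilon M_0+O(\varepsilon^p)$. Fix a small $a>0$. As long as $M\le a$, Lemma 4(i) and (9) give
$$X\le CM,\qquad R\le C(t^{-\kappa}+a^{p-1})M,\qquad t\frac d{dt}M^{-2/N}=-\frac{1+O(t^{-\kappa}+a^{p-1})}{\Lambda_N}.\tag{17}$$
The constants are independent of $a$ and $\varepsilon$. So $M$ first reaches $a$ at a finite time $t_\varepsilon<T_\varepsilon$, and
$$\varepsilon^{2/N}\log t_\varepsilon=\Lambda_NM_0^{-2/N}\big(1+O(a^{p-1})\big)+o(1).$$
It suffices to prove $\limsup_{\varepsilon\to0}T_\varepsilon/t_\varepsilon<\infty$ for each small $a$.

Suppose instead that $T_{\varepsilon_n}/t_n\to\infty$, where $t_n=t_{\varepsilon_n}$ and $\varepsilon_n\to0$. Put $\nu_n=1/t_n$ and $U_n(t,x)=t_n^{N/2}u_n(t_nt,\sqrt{t_n}\,x)$. Then
$$\nu_n\partial_t^2U_n+\partial_tU_n-\Delta U_n=f(U_n),$$
and the lifespans of the $U_n$ tend to infinity.

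**Step 2: uniform bounds.** We drop the index $n$ and write $\|\cdot\|$ for the $L^2$ norm. The energy
$$E=\frac\nu2\|U_t\|^2+\frac12\|\nabla U\|^2-\frac1{p+1}\int|U|^{p+1}$$
satisfies $E'=-\|U_t\|^2$. Fix $L>1$. By (17), $|E(1)|<1$, and on $[1/L,1]$ the quantities
$$\|U\|_{H^1},\qquad\sqrt\nu\,\|U_t\|,\qquad\int\|U_t\|^2dt\tag{18}$$
are bounded uniformly in $n$.

For $1\le t\le L$, they remain bounded by some $B=B(L)$ as long as $E\ge-1$. Indeed, $\int_1^t\|U_t\|^2\le2$ bounds $\|U\|$. The Gagliardo–Nirenberg inequality $\int|U|^{p+1}\le C\|\nabla U\|\|U\|^p$ and $E\le1$ then bound the rest.

Suppose $E(t_1)=-1$ at a first time $t_1\in[1,L]$. We use Levine's concavity argument [Le]. On $[t_1,t_1+\ell]$ define
$$2I=\nu\|U\|^2+\int_{t_1}^t\|U\|^2+(t_1+\ell-t)\|U(t_1)\|^2+(t-t_1+r)^2,$$
$$Q=\nu\|U_t\|^2+\int_{t_1}^t\|U_t\|^2+1.$$
Then
$$I'=\nu(U,U_t)+\int_{t_1}^t(U,U_t)+(t-t_1+r),$$
so $I'^2\le2IQ$. Moreover,
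$$I''\ge\frac{p+3}2\nu\|U_t\|^2-(p+1)E\ge\frac{p+3}2Q.$$
Thus $I^{-(p-1)/4}$ is concave. If the solution exists up to $t_1+\ell$, positivity of this function forces $\frac{p-1}4\ell I'(t_1)<I(t_1)$. Hence
$$\tfrac{p-1}2\,\ell\,(r-B^2)<(1+\ell)B^2+r^2.$$
This fails if we choose first $r$ and then $\ell$ large, depending only on $B$ and $p$. Since the lifespans tend to infinity, $E>-1$ on $[1,L]$ for large $n$.

So the quantities (18) are uniformly bounded on compact subintervals of $(0,\infty)$. A subsequence of $U_n$ converges in $C_{\rm loc}((0,\infty);L^2_{\rm loc})$ to a global solution $U\in L^\infty_{\rm loc}((0,\infty);H^1)$ of
$$U_t-\Delta U=f(U).$$
The potential $|U|^{p-1}$ has $L^N$ norm $\|U\|^{2/N}$, and $N>N/2$. By the usual parabolic bootstrap, $U$ is bounded and classical on compact time intervals. By scaling and (17), $\|U(t)\|_\infty\le Ct^{-N/2}$ for $t\le1$.

**Step 3: the limit is nonnegative.** For $t\le1$ the convergence also holds in $L^1$, by (2) and (17). So $\mu(t):=\int U(t)=\lim M_n(t_nt)$. Passing to the limit in (17) gives
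$$\mu>0,\qquad\mu(1)=a,\qquad t\mu'\ge c\mu^p,\qquad\|U_-(t)\|_1\le Ca^{p-1}\mu(t).$$
In particular, $\mu$ is increasing and $\mu(t)\to0$ as $t\to0$.

The function $U_-$ is a subsolution of $\partial_t-\Delta-C/t$. Therefore
$$t^{N/2}\|U_-(t)\|_\infty\le C\|U_-(t/2)\|_1\le Ca^{p-1}\mu(t).$$
For small $a$, Kato's inequality now gives
$$t\frac d{dt}\|U_-\|_1\le t\int U_-^p\le Ca^{(p-1)^2}\mu^{p-1}\|U_-\|_1\le\frac{t\mu'}{2\mu}\|U_-\|_1.$$
Thus $\|U_-\|_1/\sqrt\mu$ is nonincreasing on $(0,1]$. It is at most $C\sqrt\mu$, so it tends to zero as $t\to0$. Hence it vanishes identically.

So $U(1)\ge0$ and $\int U(1)=a>0$. By the maximum principle, $U$ is a positive global solution of $U_t-\Delta U=U^{1+2/N}$ for $t>1$. No such solution exists, by the critical case of Fujita's theorem [We]. This contradiction proves Theorem 2. ∎
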